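\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\bf Multi-way partitioning with no loss\\ in the number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher-order Cheeger inequalities find $k$ disjoint sparse cuts in a graph at the cost of a factor $\sqrt{\log k}$, and no bound in terms of the $k$th eigenvalue alone can avoid this factor. The same factor appears in the bicriteria $O(\sqrt{\log n\log k})$ approximations based on semidefinite programming.

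We show that in subexponential time the dependence on $k$ disappears. For every fixed $\gamma>0$, an algorithm running in time $\exp(O(n^\gamma))$ finds exactly $k$ disjoint sets, each of expansion $O(\min\{\rho\sqrt{\log n},\sqrt\rho\})$, where $\rho$ is the optimum. Thus the Arora--Rao--Vazirani and Cheeger guarantees for two sets hold for every $k\le n$. We also obtain an $O(\sqrt{\log n})$ approximation for the $k$-way normalized cut in the same time. The proof shows that the minimum normalized cut is within a universal constant of the sum of the first $k$ multi-way expansion constants.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Consider an undirected graph $G=(V,E,w)$ with $n\ge3$ vertices, positive edge weights, and no isolated vertices. Write $w(S)$ for the total weighted degree of $S\subseteq V$, and $w(A,B)$ for the weight of the edges between disjoint sets $A$ and $B$. The {\em expansion} of a non-empty set $S$ and the {\em $k$-way expansion constant} of $G$ are
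$$
\phi_G(S)=\frac{w(S,V\setminus S)}{w(S)},\qquad
\rho_G(k)=\min_{S_1,\dots,S_k}\max_i\phi_G(S_i),
$$
where $S_1,\dots,S_k$ range over disjoint, non-empty subsets of $V$.

The value $\rho_G(2)$ is the conductance of $G$, and there are two classical ways to approximate it. Cheeger's inequality produces two sets of expansion $O(\sqrt{\rho_G(2)})$. The algorithm of Arora, Rao and Vazirani \cite{ARV} produces two sets of expansion $O(\rho_G(2)\sqrt{\log n})$. We record the better of the two bounds in the function
\begin{equation}\label{eq:alpha}
\alpha(\e)=\min\big\{\e\sqrt{\log n},\ \sqrt\e\big\}.
\end{equation}

Both guarantees deteriorate as $k$ grows. Let $\lambda_k$ be the $k$th smallest eigenvalue of the normalized Laplacian. Lee, Oveis Gharan and Trevisan \cite{LOT} proved that $\lambda_k/2\le\rho_G(k)\le O(k^2)\sqrt{\lambda_k}$. They, and independently Louis, Raghavendra, Tetali and Vempala \cite{LRTV}, also found $\Omega(k)$ disjoint sets of expansion $O(\sqrt{\lambda_k\log k})$. Li \cite{Li} recently obtained this bound with exactly $k$ sets. The noisy hypercube shows that the factor $\sqrt{\log k}$ is needed in these inequalities.

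Semidefinite programming meets the same factor. Bansal et al.\ \cite{BFK} gave a bicriteria $O(\sqrt{\log n\log k})$ approximation for the expansion of sets of measure $1/k$. Louis and Makarychev \cite{LM} achieved this ratio for partitioning into $k$ non-expanding parts, returning $(1-\delta)k$ parts.

\medskip\noindent{\bf Removing the dependence on $k$.}
Our main result recovers the two-way guarantee \eqref{eq:alpha} for all $k$, without giving up any of the sets.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1)$ there is an algorithm running in time $\exp(O_\gamma(n^\gamma))$ which, given $G$ and $k\le n$, finds $k$ disjoint, non-empty sets $S_1,\dots,S_k$ with
$$
\max_i\phi_G(S_i)\le O(\gamma^{-2})\cdot\min\Big\{\rho_G(k)\sqrt{\log n},\ \sqrt{\rho_G(k)}\Big\}.
$$
\end{theorem}

The general trade-off is Theorem \ref{thm:general}. For example, time $\exp(n^{o(1)})$ suffices for the ratio $O(\sqrt{\log n}\,(\log\log n)^2)$. A ratio of $o(\sqrt{\log n})$ in Theorem \ref{thm:main} would be new already for $k=2$; see \cite{EO} for that problem.

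\medskip\noindent{\bf Normalized cuts.}
In clustering it is more common to add the expansions than to take their maximum. The {\em $k$-way normalized cut} of Shi and Malik \cite{SM} is
$$
\nu_G(k)=\min\Big\{\sum_{i=1}^k\phi_G(S_i): S_1,\dots,S_k\text{ is a partition of $V$ into non-empty sets}\Big\}.
$$

\begin{theorem}\label{thm:ncut}
For every $\gamma\in(0,1)$ and $k\le n$, one can find in time $\exp(O_\gamma(n^\gamma))$ a partition into exactly $k$ parts whose normalized cut is at most $O(\gamma^{-2}\sqrt{\log n})\,\nu_G(k)$.
\end{theorem}

In fact, a single family of $k$ disjoint sets is near-optimal for all symmetric norms of the vector of expansions at once. Ignoring running time, the same argument gives a structural statement.

\begin{theorem}\label{thm:sum}
There is a universal constant $C$ such that for every graph $G$ and every $k\le n$,
$$
\sum_{i=1}^k\rho_G(i)\le\nu_G(k)\le C\sum_{i=1}^k\rho_G(i).
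$$
\end{theorem}

\medskip\noindent{\bf The relation to small-set expansion.}
The closest earlier subexponential algorithm is that of Arora, Barak and Steurer \cite{ABS}, which finds a single small set with a Cheeger-type guarantee. Arora, Ge and Sinop \cite{AGS} combined higher eigenvalues with flows to approximate the sparsest cut when small sets expand well; their hypothesis involves the factor $\sqrt{\log n\log k}$.

We do not obtain polynomial running time, and our results do not decide the Small-Set Expansion Hypothesis \cite{RS}. Under that hypothesis, the factor $\sqrt{\log k}$ cannot be removed in polynomial time from the Cheeger-type guarantee for sets of measure $1/k$ \cite{RST}.

\subsection{Spectral partitioning of a reweighted graph}

We now outline the proofs. Fix a parameter $M$, to be thought of as a small power of $n$.

\medskip\noindent{\bf Conditioning.}
We solve a sum-of-squares relaxation that asks for at most $M$ disjoint sets of expansion $\e$. We then condition it, in the manner of \cite{BRS,GS}. Either all the sets become nearly determined and can be read off, or one of them yields a family of vectors that is far from every subspace of dimension about $M^2$. In the second case $G$ has many small eigenvalues. This alone would only give a set of expansion about $\sqrt\e$.

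\medskip\noindent{\bf Lipschitz smoothing.}
The relaxation also defines a metric on the vertices, and the vectors are $\frac12$-H\"older in this metric. Lemma \ref{lem:smooth} moves each vector slightly so that the embedding becomes $O(\sqrt{\log n})$-Lipschitz. It plays the role of the structure theorem of \cite{ARV}. Since the vectors move only slightly, they stay far from low-dimensional subspaces. We conclude that the graph still has many small eigenvalues after each edge weight is divided by the length of the edge.

\medskip\noindent{\bf Localization.}
The factor $\sqrt{\log k}$ in \cite{LOT} comes from randomly partitioning the embedding. We localize with the heat kernel of the reweighted graph instead, following \cite{ABS}. This costs $\log_Mn$, which is a constant, and gives a set of expansion $O(\alpha(\e))$ containing at most a $1/M$ fraction of the vertices.

\medskip\noindent{\bf Keeping all $k$ sets.}
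We cut off the small set and recurse on both sides. A bound on the total weight of the cut edges would not suffice, since these edges could concentrate on one optimal set and destroy it. We therefore trim both sides after each cut. A cancellation argument (Lemma \ref{lem:refine}) shows that {\em every} non-expanding set keeps half its volume through all the trimming.

\subsection{A general algorithm}

The algorithm maintains a family of disjoint sets and raises a threshold $\e$ geometrically. At each threshold it performs two steps.
\begin{enumerate}
\item {\bf (Decomposition)} Cut off small sets and trim, until the relaxation can be rounded inside each remaining piece.
\item {\bf (Replacement)} Use the sets found in the pieces to enlarge the family, stopping when it has $k$ members.
\end{enumerate}
Section \ref{sec:small} supplies the subroutine for the first step. Section \ref{sec:assemble} analyzes both steps.

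\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$. Logarithms are natural unless a base is shown. A sum over $\{u,v\}$ counts each pair once, and $w(u,v)=0$ for non-edges. The function $\alpha$ is increasing, satisfies $\alpha(\e)\ge\e$ on $[0,1]$, and obeys
\begin{equation}\label{eq:growth}
10\,\alpha(\e)\le\alpha(100\e)\le100\,\alpha(\e).
\end{equation}
As is customary, we treat semidefinite programs and eigenvalue problems as solved exactly. Running times omit factors polynomial in the bit length of the weights.

\subsection{Expansion inside a subset}

For $T\subseteq U\subseteq V$, put $\partial_U(T)=w(T,U\setminus T)$ and $\phi_U(T)=\partial_U(T)/w(T)$. The volume $w(T)$ is always measured in $G$, so $\phi_V=\phi_G$ and $\phi_U\le1$. Let $\kappa_U(\e)$ be the largest number of disjoint, non-empty sets $T\subseteq U$ with $\phi_U(T)\le\e$. Thus $\rho_G(k)\le\e$ if and only if $\kappa_V(\e)\ge k$.

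\begin{lemma}\label{lem:sweep}
Every non-zero $\psi:U\to[0,\infty)$ has a non-empty level set $T=\{\psi>\theta\}$, with $\theta\ge0$, such that
$$
\phi_U(T)\le\frac{\sum_{\{u,v\}\subseteq U}w(u,v)|\psi(u)-\psi(v)|}{\sum_{v\in U}w(v)\psi(v)}.
$$
\end{lemma}
\begin{proof}
The numerator is $\int_0^\infty\partial_U(\{\psi>\theta\})\,d\theta$ and the denominator is $\int_0^\infty w(\{\psi>\theta\})\,d\theta$.
\end{proof}

\subsection{Stable sets}

Following Li \cite{Li}, who builds on work of Lau, say that $T\subseteq U$ is {\em $\sigma$-stable in $U$} if
\begin{equation}\label{eq:stable}
w(Y,U\setminus T)\le\sigma w(Y)+w(Y,T\setminus Y)\qquad\text{for all }Y\subseteq T.
\end{equation}
In that case, for non-empty $Y\subseteq T$,
\begin{equation}\label{eq:localglobal}
\phi_U(Y)\le\sigma+2\phi_T(Y),\qquad\text{and in particular}\qquad\phi_U(T)\le\sigma.
\end{equation}
For $B\subseteq U$, the {\em $\sigma$-core of $B$ in $U$} is the largest minimizer of $\partial_U(T)-\sigma w(T)$ over $T\subseteq B$. It can be found by one minimum cut computation. Passing to the core is the cut improvement step of \cite{Li}, and is akin to trimming in expander decompositions \cite{SW}.

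\begin{lemma}\label{lem:core}
The $\sigma$-core $B^\circ$ of $B$ in $U$ is $\sigma$-stable in $U$. It is non-empty whenever $B$ is non-empty and $\phi_U(B)\le\sigma$. For every $Y\subseteq B\setminus B^\circ$,
\begin{equation}\label{eq:discard}
\sigma w(Y)\le w\big(Y,U\setminus(B^\circ\cup Y)\big)-w(Y,B^\circ).
\end{equation}
\end{lemma}
\begin{proof}
Comparing $B^\circ$ with $B^\circ\setminus Y$ gives \eqref{eq:stable}, and comparing it with $B^\circ\cup Y$ gives \eqref{eq:discard}. If $\phi_U(B)\le\sigma$, then $B$ does at least as well as $\emptyset$, so $\emptyset$ is not the largest minimizer.
\end{proof}

\subsection{Pseudo-expectations}

Consider polynomials in finitely many variables $f$, modulo the relations $f^2=f$. A {\em pseudo-expectation of level $t$} is a linear functional $\pE$ on polynomials of degree at most $2t$, with $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p\le t$. Let $q$ have degree at most $2$. We say that $\pE$ satisfies $q=0$ if $\pE[pq]=0$ whenever $\deg p\le2t-2$, and that it satisfies $q\ge0$ if $\pE[p^2q]\ge0$ whenever $\deg p\le t-1$. With $N$ variables and $N^{O(1)}$ constraints, finding such a functional is a semidefinite program of size $N^{O(t)}$.

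We use three standard facts; see, e.g., \cite{BRS}. Variances and covariances are taken with respect to $\pE$.
\begin{enumerate}
\item On any $t$ variables, $\pE$ is the expectation of a probability distribution on $\{0,1\}^t$.
\item There are vectors $x_p$, for $p$ of degree at most one, with $\langle x_p,x_{p'}\rangle=\pE[pp']$.
\item Let $g$ be a variable with $\Var(g)>0$. Choose $\chi\in\{g,1-g\}$ with probability $\pE\chi$, and set $\pE'[p]=\pE[\chi p]/\pE\chi$. This {\em conditioned} functional has level $t-1$ and satisfies the same constraints. For each variable $f$,
\begin{equation}\label{eq:condition}
\E_\chi\Var'(f)=\Var(f)-\frac{\Cov(f,g)^2}{\Var(g)}.
\end{equation}
\end{enumerate}

\section{Finding small sets}\label{sec:small}

Fix an integer $M$ with $2\le M\le n$, and put
$$
L=\log_Mn,\qquad K=576M^2.
$$
In this section we show that, inside any $U\subseteq V$, one can either solve the multi-way problem up to a constant factor or find a non-expanding set with at most $|U|/M$ vertices.

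\subsection{Lipschitz smoothing}

Regularizing each Gaussian coordinate of a map separately is an idea from the Lipschitz extension theorem of Johnson and Lindenstrauss \cite{JL}. We use it to approximate a H\"older map at every point.

\begin{lemma}\label{lem:smooth}
Let $(X,J)$ be a pseudo-metric space with at most $n$ points, and let $y:X\to\R^h$ satisfy $\|y_u-y_v\|^2\le2J(u,v)$ for all $u,v$. Then there is a map $z:X\to\R^h$ such that for all $u,v\in X$,
$$
\|z_v-y_v\|\le\tfrac1{10}\qquad\text{and}\qquad\|z_u-z_v\|\le30\sqrt{\log n}\,J(u,v).
$$
\end{lemma}
\begin{proof}
Let $\lambda=30\sqrt{\log n}$ and let $g$ be a standard Gaussian vector in $\R^h$. Define
$$
F_v(g)=\max_{u\in X}\big\{\langle g,y_u\rangle-\lambda J(u,v)\big\},\qquad z_v=\E[gF_v(g)].
$$
The triangle inequality gives $|F_u(g)-F_v(g)|\le\lambda J(u,v)$. Hence for each unit vector $e$,
$$
\langle e,z_u-z_v\rangle\le\lambda J(u,v)\,\E|\langle e,g\rangle|\le\lambda J(u,v).
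$$

Now fix $v$, and let $u^*=u^*(g)$ attain the maximum. Since $F_v$ is a maximum of finitely many affine functions, $\nabla F_v=y_{u^*}$ almost everywhere. Gaussian integration by parts gives $z_v=\E y_{u^*}$. Comparing $u^*$ with the choice $u=v$,
$$
\frac\lambda2\|y_{u^*}-y_v\|^2\le\lambda J(u^*,v)\le\langle g,y_{u^*}-y_v\rangle\le\|y_{u^*}-y_v\|\cdot\Gamma,
$$
where $\Gamma$ is the maximum of $0$ and the standard Gaussians $\langle g,y_u-y_v\rangle/\|y_u-y_v\|$ with $y_u\ne y_v$. As $\E\Gamma\le\sqrt{2\log n}$, we obtain $\|z_v-y_v\|\le2\sqrt{2\log n}/\lambda<1/10$.
\end{proof}

\subsection{Localization by the heat kernel}

The next lemma is a version of the random walk argument of \cite{ABS}; see also \cite{OW}. We allow a potential term, and we bound the number of vertices in the support rather than its measure. The latter lets us handle arbitrary weights.

\begin{lemma}\label{lem:heat}
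Let $|X|\le n$, let $\pi:X\to(0,\infty)$, and let $\cL$ be the self-adjoint operator on $\ell^2(X,\pi)$ with quadratic form
$$
\Q(h)=\sum_{\{u,v\}\subseteq X}a(u,v)(h(u)-h(v))^2+\sum_{v\in X}b(v)h(v)^2,\qquad a,b\ge0.
$$
Suppose $\cL$ has at least $r\ge2$ eigenvalues that are at most $\Theta$, where $\Theta>0$. Then one can find in polynomial time a non-zero $h\ge0$ with
$$
|\supp h|\le\frac{12|X|}{\sqrt r}\qquad\text{and}\qquad\Q(h)\le12\,\Theta\log_rn\cdot\|h\|_\pi^2.
$$
\end{lemma}
\begin{proof}
Let $Z(s)=\Tr e^{-2s\cL}$. Put $t=(\log r)/(4\Theta)$, $Z=Z(t)$ and $P=e^{-t\cL}$. Then $Z(0)\le n$ and $Z\ge re^{-2t\Theta}=\sqrt r$. Since $\log Z(s)$ is convex, $-Z'(t)/Z\le(\log n)/t$. In other words,
\begin{equation}\label{eq:trace}
\Tr(\cL P^2)\le2\Theta\log_rn\cdot Z.
\end{equation}

The matrix $-\cL$ has non-negative off-diagonal entries and non-positive row sums. Therefore $P$ has non-negative entries and row sums at most one. Also $\pi(y)P(y,x)=\pi(x)P(x,y)$. For $x\in X$, define
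$$
q_x=P^2(x,x)>0,\qquad g_x(y)=P(y,x),\qquad h_x=(g_x-q_x/4)_+.
$$
We have $\sum_xq_x=Z$, $\|g_x\|_\pi^2=\pi(x)q_x$ and $\sum_y\pi(y)g_x(y)\le\pi(x)$. From $h_x^2\ge g_x^2-q_xg_x/2$ we get
\begin{equation}\label{eq:hmass}
\|h_x\|_\pi^2\ge\pi(x)q_x/2.
\end{equation}
Truncation does not increase any term of $\Q$, so $\Q(h_x)\le\Q(g_x)$.

Choose $x$ with probability $q_x/Z$. By \eqref{eq:trace},
$$
\E\,\frac{\Q(g_x)}{\pi(x)q_x}=\frac{\Tr(\cL P^2)}Z\le2\Theta\log_rn.
$$
Furthermore,
$$
\E\,|\supp h_x|=\frac1Z\sum_y\ \sum_{x:\,q_x<4P(y,x)}q_x\le\frac{4|X|}{\sqrt r}.
$$
By Markov's inequality, there is an $x$ for which both quantities are at most three times these bounds. In view of \eqref{eq:hmass}, we may take $h=h_x$.
\end{proof}

\subsection{Rounding an uncorrelated solution}

\begin{lemma}\label{lem:small}
Let $U\subseteq V$ and $\e\in(0,1]$. Let $\pE$ be a pseudo-expectation of level at least $3$ on variables $(f_v)_{v\in U}$. Set
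$$
m_v=\pE f_v,\quad d(u,v)=\pE(f_u-f_v)^2,\quad W=\sum_vw(v)m_v,\quad\Phi=\sum_vw(v)\Var(f_v).
$$
Suppose that $W>0$ and
\begin{equation}\label{eq:hyp}
\sum_{\{u,v\}\subseteq U}w(u,v)d(u,v)\le\e W,\qquad\Phi\ge\frac W6,\qquad\sum_{u,v\in U}w(u)w(v)\Cov(f_u,f_v)^2\le\frac{\Phi^2}K.
\end{equation}
Then one can find in polynomial time a non-empty $A\subseteq U$ with $|A|\le|U|/M$ and $\phi_U(A)\lesssim L\,\alpha(\e)$.
\end{lemma}
\begin{proof}
Let $x_0$ and $x_v$ be the vectors of the polynomials $1$ and $f_v$. On $X=\{v:m_v>0\}$ define
$$
\pi(v)=w(v)m_v,\qquad y_v=\frac{x_v}{\sqrt{m_v}},\qquad J(u,v)=\frac{d(u,v)}{\pE[f_u+f_v-f_uf_v]}.
$$
Thus $J(u,v)$ is the Jaccard distance between the events $f_u=1$ and $f_v=1$. Any three variables have a true joint distribution, and the Jaccard distance satisfies the triangle inequality \cite{MS}. So $J$ is a pseudo-metric. Its denominator is at least $\max(m_u,m_v)$, and hence
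$$
\|y_u-y_v\|^2=2-\frac{2\,\pE[f_uf_v]}{\sqrt{m_um_v}}\le2J(u,v).
$$

Put $\ell=J+\e$ and $\Lambda=\alpha(\e)/\e=\min\{\sqrt{\log n},\e^{-1/2}\}\ge1$. There is a map $z$ with
\begin{equation}\label{eq:z}
\|z_v-y_v\|\le\tfrac1{10}\qquad\text{and}\qquad\|z_u-z_v\|\le30\Lambda\,\ell(u,v).
\end{equation}
If $\Lambda=\sqrt{\log n}$, this is Lemma \ref{lem:smooth}. Otherwise take $z=y$ and use $\sqrt{\e J}\le\ell$.

\medskip\noindent{\bf The reweighted graph.}
For $u,v\in X$, let
$$
c(u,v)=w(u,v)\min(m_u,m_v),\qquad b(v)=\e\pi(v)+\sum_{u\in U}w(u,v)d(u,v).
$$
Since $c(u,v)J(u,v)\le w(u,v)d(u,v)$, we have
\begin{equation}\label{eq:b}
\sum_{u\in X}c(u,v)\ell(u,v)\le b(v),\qquad\text{while by \eqref{eq:hyp},}\qquad\sum_{v\in X}b(v)\le3\e W.
\end{equation}
Let $\cL$ be the operator on $\ell^2(X,\pi)$ with quadratic form
$$
\Q(h)=\frac1{\Lambda^2}\sum_{\{u,v\}\subseteq X}\frac{c(u,v)}{\ell(u,v)}(h(u)-h(v))^2+\sum_{v\in X}b(v)h(v)^2.
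$$
Extend $\Q$ to vector-valued maps by summing over coordinates. By \eqref{eq:z} and \eqref{eq:b},
$$
\Q(z)\le900\sum_{\{u,v\}}c(u,v)\ell(u,v)+2\sum_vb(v)\le1400\,\e W.
$$

\medskip\noindent{\bf Counting eigenvalues.}
Let $\Theta=140000\,\e$, and let $r$ be the number of eigenvalues of $\cL$ that are at most $\Theta$. Project each coordinate of $z$ onto the corresponding eigenfunctions, and call the result $z'$. The vectors $z'_v$ lie in a subspace of dimension at most $r$, and
$$
\sum_v\pi(v)\|z_v-z'_v\|^2\le\Q(z)/\Theta\le W/100.
$$
Together with \eqref{eq:z} and $\sum_v\pi(v)=W$, this gives
$$
\sum_{v\in X}w(v)\|x_v-\sqrt{m_v}\,z'_v\|^2=\sum_{v\in X}\pi(v)\|y_v-z'_v\|^2\le\frac W{25}\le\frac\Phi2.
$$
Note that $x_v=0$ for $v\notin X$.

Let $\tilde x_v$ be the projection of $x_v$ onto $x_0^\perp$, so that $\langle\tilde x_u,\tilde x_v\rangle=\Cov(f_u,f_v)$. Projecting the last inequality, we find a subspace $H$ of dimension at most $r$ with $\sum_vw(v)\,\mathrm{dist}(\tilde x_v,H)^2\le\Phi/2$. The matrix $\Sigma=\sum_vw(v)\tilde x_v\tilde x_v^T$ has trace $\Phi$. By \eqref{eq:hyp}, its Frobenius norm is at most $\Phi/\sqrt K$. Writing $\Pi_H$ for the projection onto $H$,
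$$
\Phi/2\le\Tr(\Pi_H\Sigma)\le\sqrt r\cdot\Phi/\sqrt K.
$$
Thus $r\ge K/4=144M^2$. Lemma \ref{lem:heat} now yields a non-zero $h\ge0$ with
\begin{equation}\label{eq:h}
|\supp h|\le|U|/M\qquad\text{and}\qquad\Q(h)\lesssim L\e\,\|h\|_\pi^2.
\end{equation}

\medskip\noindent{\bf Returning to $G$.}
Define $\psi(v)=m_vh(v)^2$, with $h=0$ on $U\setminus X$. Then $\sum_vw(v)\psi(v)=\|h\|_\pi^2$. If $m_u\ge m_v$, then $m_u-m_v\le d(u,v)$, so
$$
|\psi(u)-\psi(v)|\le d(u,v)h(u)^2+m_v\,|h(u)^2-h(v)^2|.
$$
Multiply by $w(u,v)$ and sum over the edges inside $U$. The first terms contribute at most $\sum_vb(v)h(v)^2\le\Q(h)$. The second term vanishes unless $u,v\in X$, and in that case
$$
|h(u)^2-h(v)^2|\le\frac{(h(u)-h(v))^2}{2\Lambda\ell(u,v)}+\Lambda\ell(u,v)\big(h(u)^2+h(v)^2\big).
$$
By \eqref{eq:b}, the second terms contribute at most $\Lambda\Q(h)$. Lemma \ref{lem:sweep} and \eqref{eq:h} give a non-empty $A\subseteq\supp h$ with
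$$
\phi_U(A)\le2\Lambda\,\Q(h)/\|h\|_\pi^2\lesssim L\Lambda\e=L\,\alpha(\e).
$$
The map $z$ is used only in the analysis. The algorithm needs only $m$ and $d$.
\end{proof}

\subsection{A dichotomy}

\begin{theorem}\label{thm:dichotomy}
Given a non-empty $U\subseteq V$ and $\e\in(0,1]$, one can find one of the following in time $n^{O(M^3\log n)}$:
\begin{enumerate}
\item[(a)] a non-empty $A\subseteq U$ with $|A|\le|U|/M$ and $\phi_U(A)\lesssim L\,\alpha(\e)$;
\item[(b)] at least $\kappa_U(\e)$ disjoint, non-empty sets $T\subseteq U$ with $\phi_U(T)\le3\e$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $p\le M$ and roots $r_1,\dots,r_p\in U$, consider the following system in variables $f_{i,v}$, where $i\le p$ and $v\in U$:
\begin{gather*}
f_{i,v}f_{j,v}=0\quad(i\ne j),\qquad f_{i,r_i}=1,\qquad f_{i,v}=0\quad\text{if }w(v)>w(r_i),\\
\sum_{\{u,v\}\subseteq U}w(u,v)(f_{i,u}-f_{i,v})^2\le\e\sum_{v\in U}w(v)f_{i,v}.
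\end{gather*}
Let $t=\lceil7KM\log(n+1)\rceil+3$. By trying all roots, find the largest $p\le M$ for which some pseudo-expectation of level $t$ satisfies such a system. This takes time $n^{O(t)}$. Disjoint non-empty sets with $\phi_U\le\e$, each rooted at a vertex of largest degree, give a true solution. So $p\ge\min\{\kappa_U(\e),M\}\ge1$.

Define $W_i$ and $\Phi_i$ from the variables $(f_{i,v})_v$ as in Lemma \ref{lem:small}. The constraints imply $w(r_i)\le W_i\le n\,w(r_i)$, and $\Phi_i\le W_i$. Hence the potential
$$
\Psi=\sum_{i=1}^p\log\Big(1+\frac{\Phi_i}{w(r_i)}\Big)
$$
lies in $[0,M\log(n+1)]$.

Suppose $\Phi_i>W_i/6$ for some $i$. If the last inequality in \eqref{eq:hyp} holds for this $i$, then Lemma \ref{lem:small} gives (a). If it fails, average over $u$ with weights $w(u)\Var(f_{i,u})/\Phi_i$ to find a vertex $u$ with
$$
\sum_vw(v)\frac{\Cov(f_{i,u},f_{i,v})^2}{\Var(f_{i,u})}\ge\frac{\Phi_i}K.
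$$
Condition on $f_{i,u}$. By \eqref{eq:condition}, no $\Phi_j$ increases in expectation, and $\Phi_i$ decreases in expectation by at least $\Phi_i/K$. By concavity of the logarithm, one of the two outcomes decreases $\Psi$ by at least
$$
\frac{\Phi_i/K}{w(r_i)+\Phi_i}\ge\frac1{7K}.
$$
Pass to that outcome and repeat. This happens at most $t-3$ times, so the level stays at least $3$.

It remains to treat the case that $\Phi_i\le W_i/6$ for every $i$. Put $\psi_i(v)=(2\,\pE f_{i,v}-1)_+$. These functions have disjoint supports, because $\pE f_{i,v}+\pE f_{j,v}\le1$ for $i\ne j$. The inequality $(2m-1)_+\ge m-2m(1-m)$ on $[0,1]$ gives
$$
\sum_vw(v)\psi_i(v)\ge W_i-2\Phi_i\ge\tfrac23W_i.
$$
Also $|\psi_i(u)-\psi_i(v)|\le2\,\pE(f_{i,u}-f_{i,v})^2$. Lemma \ref{lem:sweep} therefore yields $p$ disjoint, non-empty sets with $\phi_U\le3\e$. If $p<M$, we have (b). If $p=M$, the set with the fewest vertices satisfies (a).
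\end{proof}

\section{Assembling exactly $k$ sets}\label{sec:assemble}

For $\e\in(0,1]$, the {\em subroutine at threshold $\e$} is Theorem \ref{thm:dichotomy} with parameter $\min\{2\e,1\}$. Put $\tau(\e)=C_0L\,\alpha(\e)$, where $C_0\ge6$ is a sufficiently large universal constant. On input $U$, the subroutine returns either
\begin{enumerate}
\item[(a)] a non-empty $A\subseteq U$ with $|A|\le|U|/M$ and $\phi_U(A)\le\tau(\e)$, or
\item[(b)] at least $\kappa_U(2\e)$ disjoint, non-empty subsets of $U$ with $\phi_U\le6\e$.
\end{enumerate}
Note that $\tau(\e)\ge6\e$. Unless another ambient set is named, stability and cores are taken in $V$.

\subsection{Refining a stable family}

\begin{lemma}\label{lem:refine}
Let $\cP$ be a family of disjoint $\sigma_0$-stable sets, let $\e\in(0,1]$, and write $\tau=\tau(\e)$. With $O(n)$ calls to the subroutine and polynomial additional time, one can find a family $\cT$ of at least $\kappa_V(\e)$ disjoint, non-empty sets such that
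\begin{enumerate}
\item[(i)] each member of $\cT$ is $(4\sigma_0+8L\tau)$-stable, and
\item[(ii)] each member of $\cT$ is contained in a member of $\cP$ or is disjoint from all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sigma=4\sigma_0+6L\tau$. To {\em trim} a set $B$ is to replace it by its $\sigma$-core $B^\circ$ and discard $B\setminus B^\circ$. The core, if non-empty, becomes a {\em piece}.

Begin with the partition of $V$ into the members of $\cP$ and the complement of their union. Mark all edges between different parts, and trim each part. Then run the subroutine on each piece $U$. In case (b), call $U$ {\em final}. In case (a), replace $A$ by its $\tau$-core in $U$, which is non-empty and $\tau$-stable in $U$ by Lemma \ref{lem:core}. Mark the edges between $A$ and $U\setminus A$, trim both sets, and continue with the resulting pieces. We call $A$ the {\em small side} of this split.

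The pieces that ever appear are distinct and form a laminar family, so there are $O(n)$ calls. Successive small sides containing a given vertex shrink by a factor of at least $M$. Hence each vertex lies in at most $L$ small sides.

Let $D$ be the set of discarded vertices. We claim that
\begin{equation}\label{eq:half}
w(S\cap D)\le\tfrac12w(S)\qquad\text{for every $S$ with }\phi_G(S)\le\e.
\end{equation}

\medskip\noindent{\bf Marked edges.}
Let $\mu$ be the weight of the marked edges with both ends in $S$. A split of $U$ with small side $A$ contributes at most
$$
w(S\cap A,U\setminus A)\le\tau w(S\cap A)+w(S\cap A,A\setminus S),
$$
by the stability of $A$ in $U$. In the same way, the initially marked edges contribute at most
$$
\sum_{P\in\cP}\big(\sigma_0w(S\cap P)+w(S\cap P,P\setminus S)\big).
$$
Since each vertex lies in at most $L$ small sides and at most one member of $\cP$,
\begin{equation}\label{eq:marked}
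\mu\le(\sigma_0+L\tau)\,w(S)+(L+1)\,\partial_V(S).
\end{equation}

\medskip\noindent{\bf Cancellation.}
For each trimmed set $B$, apply \eqref{eq:discard} to $Y_B=S\cap(B\setminus B^\circ)$. These sets partition $S\cap D$, so
\begin{equation}\label{eq:sum}
\sigma w(S\cap D)\le\sum_B\Big(w\big(Y_B,V\setminus(B^\circ\cup Y_B)\big)-w(Y_B,B^\circ)\Big).
\end{equation}
An edge contributes to the right-hand side only when one of its endpoints in $S$ is discarded, and each vertex is discarded at most once. So an edge leaving $S$ contributes at most its weight. A marked edge inside $S$ contributes at most twice its weight.

Now consider an unmarked edge $\{u,v\}$ inside $S$. Its endpoints stay in the same part until one of them is discarded. If they are discarded together, the edge contributes nothing. Otherwise, say $u$ is discarded first, from $B$. Then $v\in B^\circ$, and the edge contributes $-w(u,v)$ at that time. It contributes at most $w(u,v)$ later, if $v$ is discarded. Its total contribution is therefore non-positive.

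Combining this with \eqref{eq:marked} and \eqref{eq:sum}, and using $(2L+3)\e\le L\tau$,
$$
\sigma w(S\cap D)\le\partial_V(S)+2\mu\le\big(2\sigma_0+2L\tau+(2L+3)\e\big)w(S)\le\frac\sigma2w(S).
$$
This proves \eqref{eq:half}.

\medskip\noindent{\bf Counting the sets.}
The final pieces partition $V\setminus D$. If $\phi_G(S)\le\e$, then \eqref{eq:half} gives
$$
\sum_{U\text{ final}}\partial_U(S\cap U)\le\partial_V(S)\le2\e\sum_{U\text{ final}}w(S\cap U),
$$
and the last sum is positive. So there is a final piece $U$ with $S\cap U\ne\emptyset$ and $\phi_U(S\cap U)\le2\e$. Applying this to each of $\kappa_V(\e)$ disjoint sets shows that
$$
\sum_{U\text{ final}}\kappa_U(2\e)\ge\kappa_V(\e).
$$
Thus the subroutine returns at least $\kappa_V(\e)$ disjoint sets in total.

Each final piece is $\sigma$-stable. By \eqref{eq:localglobal}, each returned set has expansion in $G$ at most $\sigma+12\e\le4\sigma_0+8L\tau$. Let $\cT$ consist of the $(4\sigma_0+8L\tau)$-cores of these sets. Lemma \ref{lem:core} shows that they are non-empty and gives (i). Property (ii) holds because every piece lies in one part of the initial partition.
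\end{proof}

\subsection{Multi-way approximation}

Call a norm on $\R^k$ {\em symmetric} if it is invariant under permutations and sign changes of the coordinates. Such a norm is monotone on non-negative vectors.

\begin{theorem}\label{thm:general}
Given $G$, $k\le n$ and an integer $2\le M\le n$, one can find in time $n^{O(M^3\log n)}$ disjoint, non-empty sets $S_1,\dots,S_k$ such that for every symmetric norm,
\begin{equation}\label{eq:general}
\big\|\big(\phi_G(S_i)\big)_{i\le k}\big\|\lesssim(\log_Mn)^2\,\big\|\big(\alpha(\rho_G(i))\big)_{i\le k}\big\|.
\end{equation}
\end{theorem}
\begin{proof}
Let $s(\e)=16L\,\tau(\e)$. Choose the least integer $R$ with $100^{-R}<\min_ew(e)/w(V)$, and put $\e_j=100^{j-R}$ for $0\le j\le R$. We construct families $\cP_j$ of disjoint, non-empty, $s(\e_j)$-stable sets with $|\cP_j|\ge\kappa_V(\e_j)$.

A set of expansion at most $\e_0$ has no boundary. So we may take $\cP_0$ to be the connected components, which are $0$-stable. If there are at least $k$ of them, we are done.

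At stage $j\ge1$, apply Lemma \ref{lem:refine} to $\cP_{j-1}$ with $\e=\e_j$ and $\sigma_0=s(\e_{j-1})$. By \eqref{eq:growth},
$$
4s(\e_{j-1})+8L\tau(\e_j)\le\tfrac4{10}s(\e_j)+\tfrac12s(\e_j),
$$
so the members of the resulting family $\cT$ are $s(\e_j)$-stable. Obtain $\cP_j$ from $\cP_{j-1}$ by the following operations.
\begin{enumerate}
\item Add each member of $\cT$ that is disjoint from all members of $\cP_{j-1}$.
\item Replace each $P\in\cP_{j-1}$ that contains at least two members of $\cT$ by those members.
\end{enumerate}
A set $P$ that contains at most one member of $\cT$ is kept. Hence $|\cP_j|\ge|\cT|\ge\kappa_V(\e_j)$.

Perform these operations one at a time, and stop when the family has exactly $k$ members. If the last operation is a replacement, use only as many of the new sets as are needed. The process does stop, since $\kappa_V(1)=n$.

An operation that raises the size of the family from $p$ to $p+q$ creates at most $q+1\le2q$ sets. Assign these to the indices $p+1,\dots,p+q$, with at most two sets per index. If index $i$ is reached during stage $j$, then $\kappa_V(\e_{j-1})\le|\cP_{j-1}|<i$, so $\rho_G(i)>\e_{j-1}$. By \eqref{eq:localglobal} and \eqref{eq:growth}, each set assigned to $i$ has expansion at most
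$$
s(\e_j)\le100\,s(\e_{j-1})\le100\,s(\rho_G(i)).
$$
The unassigned sets in the output are components, of expansion zero. So the vector $(\phi_G(S_i))_{i\le k}$ is a sum of two non-negative vectors, each dominated by a permutation of $(100\,s(\rho_G(i)))_{i\le k}$. Since $s(\e)=16C_0L^2\alpha(\e)$, this gives \eqref{eq:general}.
\end{proof}

Theorem \ref{thm:main} is the case of the $\ell_\infty$ norm with $M=\lceil n^{\gamma/4}\rceil$.

For other norms, take any disjoint, non-empty sets $T_1,\dots,T_k$, ordered by increasing expansion. The first $i$ of them show that
\begin{equation}\label{eq:lower}
\rho_G(i)\le\phi_G(T_i)\qquad(1\le i\le k).
\end{equation}
Thus the output of Theorem \ref{thm:general} is within $O(L^2\sqrt{\log n})$ of the best family of $k$ disjoint sets in every symmetric norm.

\subsection{Normalized cuts}

\begin{proof}[Proof of Theorem \ref{thm:ncut}]
Take the sets from Theorem \ref{thm:general} with $M=\lceil n^{\gamma/4}\rceil$, numbered so that $S_k$ has the largest volume. Replace $S_k$ by $S'_k=V\setminus(S_1\cup\dots\cup S_{k-1})$, as in \cite{LOT}. Each edge leaving $S'_k$ also leaves some $S_i$ with $i<k$, and $w(S'_k)\ge w(S_i)$. Hence $\phi_G(S'_k)\le\sum_{i<k}\phi_G(S_i)$, and the sum of the expansions at most doubles. Now use \eqref{eq:general} for the $\ell_1$ norm, together with the bound $\sum_i\rho_G(i)\le\nu_G(k)$ from \eqref{eq:lower}.
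\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The lower bound follows from \eqref{eq:lower}. For the upper bound, replace the subroutine by exhaustive search, which always returns outcome (b). Then no piece is ever split. The proofs of Lemma \ref{lem:refine} and Theorem \ref{thm:general} apply with $L=1$ and $\tau(\e)=6\e$, which also has the growth property \eqref{eq:growth}. They give $k$ disjoint sets with $\sum_i\phi_G(S_i)\lesssim\sum_i\rho_G(i)$. Complete these to a partition as in the preceding proof.
\end{proof}

\section{Conclusion}

\subsection{Description of the algorithm}

We collect the steps in one place. Start with the connected components, and run through the thresholds $\e_1,\e_2,\dots$ as follows.
\begin{enumerate}
\item[i)] (Trimming) Replace each current set, and the complement of their union, by its core. These are the initial pieces.
\item[ii)] (Relaxation) In each piece, solve the relaxation for as many sets as possible, up to $M$. Condition until all the sets have small variance, or one of them has large variance and small correlations.
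\item[iii)] (Sweep) In the first case, sweep the marginals of each set. If this gives fewer than $M$ sets, the piece is final. Otherwise let $A$ be the set with the fewest vertices.
\item[iv)] (Heat kernel) In the second case, form the operator $\cL$ of Lemma \ref{lem:small}. Truncate a column of its heat kernel to get $h$, and sweep $m_vh(v)^2$ to get $A$.
\item[v)] (Splitting) If the piece is not final, split it along the core of $A$, trim both sides, and return to step (ii).
\item[vi)] (Replacement) When all pieces are final, enlarge the current family using the cores of the sets found. Stop at $k$ sets.
\end{enumerate}
Only step (ii) takes more than polynomial time.

\subsection{Future directions}

The main open question is whether $\rho_G(k)$ can be approximated within $O(\sqrt{\log n})$ in polynomial or quasi-polynomial time. Our argument needs $M=n^{\Omega(1)}$ for two reasons: the heat kernel loses $\log_Mn$, and the recursion has depth $\log_Mn$.

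One can also ask whether subexponential time allows a ratio of $o(\sqrt{\log n})$. In our proof this factor comes only from Lemma \ref{lem:smooth}. Ebrahimnejad and Oveis Gharan \cite{EO} refuted Steurer's conjecture that weakly correlated vectors contain large sets at constant distance. This suggests that an improvement of Lemma \ref{lem:small} should use more of the pseudo-expectation than the triangle inequality.

\end{document}
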